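\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Optimal memory for $p$-automatic sequences]{Optimal memory for $p$-automatic sequences as columns of linear cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rowland and Yassawi proved that the $p$-automatic sequences over $\F_q$ are the columns of linear cellular automata with memory. We show that if the generating series has degree $D\geq2$, height $h$ and genus $g$, then memory $g+D-1\leq h(D-1)$ suffices. The bound $g+D-1$ is the exact minimum for every quadratic series, and the bound $h(D-1)$ is optimal up to an absolute constant for all $q$, $D$ and $h$. The construction also realizes every two-sided $p$-automatic sequence as a column of an invertible linear cellular automaton.
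\end{abstract}

\maketitle

\section{Introduction}

A linear cellular automaton with memory $d$ computes each row of its spacetime diagram from the preceding $d$ rows by a local linear rule. Let $\F_q$ be a finite field of characteristic $p$. Building on work of Litow and Dumas~\cite{LD}, Rowland and Yassawi~\cite[Theorem~1.1]{RY} proved that a sequence $\bu=(u_n)_{n\geq0}$ over $\F_q$ is $p$-automatic exactly when, for some $d$, it is a column of such a diagram with eventually periodic initial rows.

In this paper we ask how large $d$ has to be. Write $\mu(\bu)$ for its least possible value, with no restriction on the radius of the rule. The construction in~\cite{RY} starts from an equation of the form $\sum_{i=0}^m A_i(t)x^{p^i}+B(t)=0$ and uses memory greater than $p^m$. In general this is exponential in the degree of the algebraic series $F(t)=\sum_{n\geq0}u_nt^n$. In the other direction, Castronuovo, Dennunzio and Margara~\cite[Section~3.3]{CDM} point out a $2$-automatic sequence for which memory $1$ is not enough. We know of no earlier result excluding the possibility that memory $2$ always suffices.

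Our first theorem bounds $\mu(\bu)$ on both sides in terms of the degree, height and genus of $F$, which are defined in Section~\ref{definitions}. Eventually periodic sequences are columns of the shift and have $\mu(\bu)=1$, so we set them aside.

\begin{theorem}\label{main}
Let $\bu$ be a $p$-automatic sequence over $\F_q$ that is not eventually periodic, with degree $D$, height $h$ and genus $g$. Then
\[
\frac{g+D-1}{\binom D2}\ \leq\ \mu(\bu)\ \leq\ g+D-1\ \leq\ h(D-1).
\]
In particular, $\mu(\bu)=g+1$ whenever $D=2$.
\end{theorem}

It follows that every positive integer is the minimal memory of some sequence. For the Thue--Morse and Rudin--Shapiro sequences the minimal memories are $1$ and $2$, where the best rules in~\cite{RY} have memories $6$ and $20$.

The two bounds in Theorem~\ref{main} move apart as $D$ grows. Our second theorem says that in the worst case the upper bound has the right order. Let $M_q(D,h)$ be the largest value of $\mu(\bu)$ among $p$-automatic sequences over $\F_q$ of degree at most $D$ and height at most $h$.

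\begin{theorem}\label{sharp}
There is an absolute constant $c>0$ such that, for every prime power $q$, every $D\geq2$ and every $h\geq1$,
\[
c\,h(D-1)\ \leq\ M_q(D,h)\ \leq\ h(D-1).
\]
Moreover $M_q(2,h)=h$.
\end{theorem}

We do not determine the best constant. At the end of Section~\ref{large} we show that $c=1$ is not admissible.

The construction behind Theorem~\ref{main} also gives an invertible rule with memory at most $(h+1)D$ that produces all of $\bu$, rather than a tail as in~\cite[Corollary~3.6]{RY}. From this we obtain a positive answer to the question in~\cite[Section~3]{RY} about bi-infinite fixed points of substitutions.

Work following~\cite{RY} has mostly enlarged the class of rules or of initial conditions. Marcovici, Stoll and Tahay~\cite{MST} and Dolce and Tahay~\cite{DT} realized various nonautomatic sequences with nonlinear rules, and it is shown in~\cite{CDM} that all morphic sequences arise in this way. Automatic initial conditions are treated in~\cite{RY2}. Closest to our method is the work of Bridy~\cite{Bridy}, who, following an idea of Speyer, used the Riemann--Roch theorem to bound the size of a finite automaton for $\bu$ in terms of $D$, $h$ and $g$.

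Section~\ref{columns} contains the proof of Theorem~\ref{main} and its corollaries. In Section~\ref{examples} we compute some rules explicitly, and in Section~\ref{large} we prove Theorem~\ref{sharp}.

\section{Definitions and notation}\label{definitions}

We identify a row $R\in\F_q^\Z$ with the formal series $R(x)=\sum_{m\in\Z}R(m)x^m$.

\begin{definition}
A \emph{linear cellular automaton with memory $d\geq1$} over $\F_q$ is given by Laurent polynomials $C_1,\dots,C_d\in\F_q[x,x^{-1}]$. A \emph{spacetime diagram} for it is a sequence of rows $(R_n)_{n\geq0}$ such that
\begin{equation}\label{rule}
R_n(x)=\sum_{i=1}^dC_i(x)R_{n-i}(x)
\end{equation}
for $n\geq d$. Its \emph{column $m$} is $(R_n(m))_{n\geq0}$. The \emph{minimal memory} $\mu(\bu)$ is the least $d$ such that $\bu$ is a column of such a diagram in which $R_0,\dots,R_{d-1}$ are eventually periodic in both directions.
\end{definition}

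If $C_d$ is a nonzero monomial, then \eqref{rule} can be solved for $R_{n-d}$ and we call the rule \emph{invertible}. A \emph{bi-infinite} diagram is a sequence $(R_n)_{n\in\Z}$ satisfying \eqref{rule} for all $n\in\Z$.

By Christol's theorem~\cite{CKMR}, $\bu$ is $p$-automatic if and only if $F=\sum u_nt^n$ is algebraic over $\F_q(t)$; see~\cite{AS} for background. In that case let $K=\F_q(t,F)\subset\F_q((t))$.

\begin{definition}
The \emph{degree} $D$ and the \emph{height} $h$ of $\bu$, or of $F$, are the degrees in $y$ and in $t$ of the irreducible polynomial in $\F_q[t,y]$ that vanishes at $y=F$. The \emph{genus} $g$ is the genus of $K$.
\end{definition}

The order of a Laurent series defines a place $\fp$ of $K$. It has degree $1$, and $t$ is a uniformizer at $\fp$. Hence $K/\F_q(t)$ is separable, $\F_q$ is the full constant field of $K$, and $D$, $h$, $g$ do not change when the constant field is extended.

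For lower bounds we work over an algebraic closure $k$ of $\F_q$. Let $\mathbb K$ be the completion of an algebraic closure of $k((t))$, with valuation $v$ normalized by $v(t)=1$. Let $\overline{k(t)}$ be the algebraic closure of $k(t)$ in $\mathbb K$, and let $G$ be its automorphism group over $k(t)$.

Let $L$ be a finite extension of $k(t)$ and $w$ a place of $L$. We write $z(w)\in k\cup\{\infty\}$ for the value of $z\in L$ at $w$, and we put $\nu_w=\operatorname{ord}_w/[L:k(t)]$. Thus $\sum_w\nu_w(z)=0$ for $z\neq0$. For a nonzero vector, $\nu_w$ denotes the minimum over the entries, and a polynomial is treated as its vector of coefficients.

\begin{definition}
The \emph{Weil height} of a nonzero vector $\mathbf z$ over $L$ is $\hgt(\mathbf z)=-\sum_w\nu_w(\mathbf z)$. For $z\in L$ we put $\hgt(z)=\hgt(1,z)$, and for a finite set $\Omega\subset L$ we put $H(\Omega)=\sum_{\xi\in\Omega}\hgt(\xi)$.
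\end{definition}

The Weil height does not depend on $L$, and it is invariant under $G$ and under scaling of the vector. The degree of $z$ as a function on the curve of $L$ is $[L:k(t)]\hgt(z)$. In particular $\hgt(1/z)=\hgt(z)$ and $\hgt(F)=h/D$. Gauss's lemma says that
\begin{equation}\label{gauss}
\nu_w\Bigl(\prod_{\xi\in\Omega}(X-\xi)\Bigr)=\sum_{\xi\in\Omega}\min(0,\nu_w(\xi))=\min_{S\subseteq\Omega}\nu_w\Bigl(\prod_{\xi\in S}\xi\Bigr),
\end{equation}
and the same holds with multiplicities. So the Weil height of a polynomial is the sum of the Weil heights of its roots.

\subsection{Classical results}

We use the following facts about function fields~\cite{Stichtenoth}.

\begin{theorem}\label{riemann}
Let $K$ be a function field of genus $g$ with perfect constant field $k_0$.
\begin{enumerate}
\item If $\mathfrak a$ is a divisor of degree at least $g$, then some nonzero $\theta\in K$ has divisor at least $-\mathfrak a$.
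\item If $K=k_0(t,y)$ with $t,y$ nonconstant, then $g\leq([K:k_0(t)]-1)([K:k_0(y)]-1)$.
\item A differential that is regular away from one place of degree $1$ has residue $0$ at that place.
\end{enumerate}
\end{theorem}

Let $\xi$ be separable of degree $n$ over $k(t)$. By the Hurwitz formula, the different of $k(t,\xi)/k(t)$ has degree $2g'-2+2n$, where $g'$ is the genus of $k(t,\xi)$. An \emph{inertia group} above $t_0\in k\cup\{\infty\}$ is the stabilizer of a place above $t_0$. Its orbits on the conjugates of $\xi$ correspond to the places of $k(t,\xi)$ above $t_0$, and their sizes are the ramification indices. A place of ramification index $e$ has different exponent at least $e-1$. Therefore the number of conjugates moved by an inertia group is at most twice the degree of the different above $t_0$. If that degree is positive, $t_0$ is a \emph{branch point}. The group of a finite Galois extension of $k(t)$ is generated by its inertia groups.

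We also need two results on permutation groups. The first is due to Jordan; see \cite[Section~3.3]{DM}. The second is a special case of \cite[Theorem~5.2A]{DM}.

\begin{theorem}\label{groups}
The following hold for all sufficiently large $D$.
\begin{enumerate}
\item A primitive subgroup of $S_D$ with a nonidentity element moving at most $16$ points contains $A_D$.
\item Let $\Gamma\leq A_D$ have index less than $\binom D{49}$. Then there is a set $\Delta$ of at most $48$ points such that $\Gamma$ preserves $\Delta$ and contains every even permutation fixing $\Delta$ pointwise.
\end{enumerate}
\end{theorem}

\section{Columns of linear cellular automata with small memory}\label{columns}

We start with the upper bound in Theorem~\ref{main}. In~\cite{RY} the diagram comes from Furstenberg's representation of $F$ as a diagonal~\cite{Furstenberg}. Here we write the diagram down directly: its columns are the series $F\theta^{-m}$ for a suitable $\theta\in K$. This is a two-sided variant of a Riordan array~\cite{SGWW}. The function $\theta$ is chosen so that its algebraic relation with $t$ is a local rule.

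\begin{theorem}\label{construction}
Let $\bu$ be $p$-automatic of genus $g$. Let $S$ be a nonempty finite set of places of $K$ that omits $\fp$ and contains every other zero of $t$, and let $\deg S$ be the sum of their degrees. Then some linear cellular automaton with memory $d\leq g+\deg S$ has a bi-infinite diagram such that
\begin{enumerate}
\item $R_n(0)=u_n$ for $n\geq0$ and $R_n(0)=0$ for $n<0$, and
\item every row is eventually periodic in both directions.
\end{enumerate}
If $S$ also contains all poles of $t$ and of $F$, then the rule is invertible and every row has finite support.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{riemann}(1) to the divisor $(g+\deg S)\fp-\sum_{w\in S}w$. We obtain a nonzero $\theta\in K$ that vanishes on $S$ and has no pole other than $\fp$. Since $S$ is nonempty, $\theta$ is nonconstant. The order $d$ of its pole satisfies $1\leq d\leq g+\deg S$, and $[K:\F_q(\theta)]=d$.

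Every pole of $1/t$ is a zero or a pole of $\theta$. Hence $1/t$ is integral over the integrally closed ring $\F_q[\theta,\theta^{-1}]$, and its characteristic polynomial for $K/\F_q(\theta)$ has the form $X^d-\sum_{i=1}^dC_i(\theta)X^{d-i}$ with Laurent polynomials $C_i$. This gives
\begin{equation}\label{relation}
1=\sum_{i=1}^dC_i(\theta)t^i.
\end{equation}
For $n,m\in\Z$, let $R_n(m)$ be the coefficient of $t^n$ in $F\theta^{-m}\in\F_q((t))$. Multiplying \eqref{relation} by $F\theta^{-m}$ and comparing coefficients of $t^n$ shows that \eqref{rule} holds for all $n\in\Z$. Conclusion~(1) is immediate.

Fix $n$. The series $\theta^{-1}$ has positive order, so $R_n(m)=0$ for large $m$. For the other half of the row, write
\[
R_n(-j)=\res_\fp(\theta^j\omega),\qquad\text{where }\omega=Ft^{-n-1}\,dt\text{ and }j\geq0.
\]
At each pole $w\neq\fp$ of $\omega$, the function $\theta$ is regular and its value has a minimal polynomial over $\F_q$. Let $f=\sum_if_iX^i$ be a product of high powers of these polynomials. Then $\theta^jf(\theta)\omega$ is regular away from $\fp$ for every $j\geq0$, so $\sum_if_iR_n(-j-i)=0$ by Theorem~\ref{riemann}(3). A linear recurrent sequence over a finite field is eventually periodic, which proves~(2).

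Now suppose that $S$ contains the poles of $t$ and $F$. Then $\theta$ vanishes at every pole $w\neq\fp$ of $\omega$. So $f$ is a power of $X$, and $R_n(-j)=0$ for large $j$. Moreover $t$, like $1/t$, is integral over $\F_q[\theta,\theta^{-1}]$. The norm $\pm C_d(\theta)$ of $1/t$ is therefore a unit of this ring, that is, a nonzero monomial.
\end{proof}

For the lower bounds we must extract information from an arbitrary rule, in a form that does not involve its radius. We use the classical computation of a constant term by partial fractions (compare \cite[Section~6.3]{Stanley}), adapted to eventually periodic rows.

\begin{proposition}\label{roots}
Suppose that $\mu(\bu)=d$. Then there are a finite $G$-stable set $\Omega$ of nonzero elements separable over $k(t)$, and a $G$-equivariant map $\varphi\colon\Omega\to\overline{k(t)}$, such that
\begin{enumerate}
\item $H(\Omega)\leq d$,
\item $v(\xi)\neq0$ for all $\xi\in\Omega$, and
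\item $F-\sum_{\xi\in I}\varphi(\xi)$ is fixed by $G$, where $I=\{\xi\in\Omega:v(\xi)>0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\bu$ is column $0$. Put
\[
P=1-\sum_{i=1}^dC_i(x)t^i,\qquad E=\sum_{n\geq0}R_n(x)t^n.
\]
Regard $E$ as a two-sided series in $x$ with coefficients in $\F_q[[t]]$; its constant term is $F$. By \eqref{rule}, $PE=Q=\sum_mQ_mx^m$, where the $Q_m\in\F_q[t]$ have degree less than $d$ and form a sequence that is eventually periodic in both directions.

Let $\Omega_0$ be the set of nonzero roots of $P$ as a Laurent polynomial in $x$. If $v(\xi)=0$ then $v(P(t,\xi)-1)>0$, so no element of $\Omega_0$ has valuation $0$. Since the coefficient of $x^0$ in $P$ is nonzero, $1/P$ is regular at $x=0$ and $x=\infty$. Its partial fraction decomposition is thus
\[
\frac1P=c_0+\sum_{\xi\in\Omega_0}\sum_{j\geq1}\frac{c_{\xi,j}}{(x-\xi)^j},
\]
where $c_0\in k(t)$ and, by uniqueness, $\sigma c_{\xi,j}=c_{\sigma\xi,j}$ for $\sigma\in G$.

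The two-sided series over $\mathbb K$ whose coefficients tend to $0$ in both directions form a ring, and the series with bounded coefficients form a module over it. Each $x-\xi$ with $\xi\in\Omega_0$ is a unit of this ring. Its inverse is a geometric series in $\xi/x$ if $v(\xi)>0$, and in $x/\xi$ if $v(\xi)<0$. Hence $E=P^{-1}Q$ in the module. The constant term of $(x-\xi)^{-j}Q$ is $f_j^+(\xi)$ in the first case and $f_j^-(\xi)$ in the second, where
\[
f_j^+(Z)=\sum_{i\geq0}\binom{i+j-1}{j-1}Q_{i+j}Z^i,\qquad
f_j^-(Z)=(-Z)^{-j}\sum_{i\geq0}\binom{i+j-1}{j-1}Q_{-i}Z^{-i}.
\]
The coefficients of these series are eventually periodic in $i$. So $f_j^\pm$ are rational functions over $k(t)$ with denominators in $k[Z]$, and both can be evaluated at every element of $\Omega_0$. The maps $\varphi^\pm(\xi)=\sum_jc_{\xi,j}f_j^\pm(\xi)$ are $G$-equivariant, and
\[
F-\sum_{\xi\in\Omega_0,\ v(\xi)>0}\bigl(\varphi^+(\xi)-\varphi^-(\xi)\bigr)=c_0Q_0+\sum_{\xi\in\Omega_0}\varphi^-(\xi)
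\]
is fixed by $G$.

It remains to make the roots separable. Let $e(\xi)$ be the inseparable degree of $\xi$ over $k(t)$, let $\Omega$ be the image of $\Omega_0$ under $\xi\mapsto\xi^{e(\xi)}$, and define $\varphi$ by summing $\varphi^+-\varphi^-$ over the fibers of this map. Conclusions (2) and (3) hold. Each $\xi$ is a root of $P$ of multiplicity at least $e(\xi)$, so $H(\Omega)\leq\hgt(P)\leq d$ by \eqref{gauss}.
\end{proof}

\begin{theorem}\label{lower}
If $\bu$ has degree $D\geq2$ and genus $g$, then $\binom D2\mu(\bu)\geq g+D-1$.
\end{theorem}

\begin{proof}
Take $d$, $\Omega$ and $I$ from Proposition~\ref{roots}. Choose $f\in k[t]$ so that $f\prod_{\xi\in\Omega}(X-\xi)$ has coprime coefficients in $k[t]$. The degree in $t$ of this polynomial is $H(\Omega)\leq d$. For $S\subseteq\Omega$ put $\pi_S=f\prod_{\xi\in\Omega\setminus S}\xi$. By \eqref{gauss}, $\pi_S$ is integral over $k[t]$ and $t^{-d}\pi_S$ is integral over $k[1/t]$. Since no element of $\Omega$ has valuation $0$, we also have $v(\pi_I)=0$ and $v(\pi_S)>0$ for $S\neq I$.

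Let $G_F$ be the stabilizer of $F$. By Proposition~\ref{roots}(3) it contains the stabilizer of $I$. Let $z$ be the sum of the $\pi_S$ as $S$ runs over the $G_F$-orbit of $I$. Then $z\in k(t,F)$ and $v(z)=0$. If $\sigma\notin G_F$, the image of this orbit under $\sigma$ does not contain $I$, so $v(\sigma z)>0$. Thus $z$ generates $k(t,F)$, and it has $D$ distinct conjugates $z_1,\dots,z_D$.

Consider the discriminant $\prod_{i<j}(z_i-z_j)^2$. Since $z$ is integral over $k[t]$, its order at each $t_0\in k$ is at least the degree of the different of $k(t,F)/k(t)$ above $t_0$. After multiplication by $t^{-dD(D-1)}$ the same holds at $\infty$. Summing over all points gives $dD(D-1)\geq2g-2+2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $\bu$ is not eventually periodic, $D\geq2$. The divisor of zeros of $t$ has degree $D$ and contains $\fp$ once. So the set $S$ of its other places is nonempty and $\deg S\leq D-1$. Theorem~\ref{construction} gives $\mu(\bu)\leq g+D-1$, and Theorem~\ref{riemann}(2) gives $g\leq(h-1)(D-1)$. The lower bound is Theorem~\ref{lower}.
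\end{proof}

We now record some consequences.

\begin{corollary}\label{hierarchy}
For every $q$ and every $h\geq1$ there is a sequence over $\F_q$ of degree $2$ and height $h$ whose minimal memory is $h$.
\end{corollary}

\begin{proof}
For odd $p$, let $F^2=f_1/f_2$, where $f_1,f_2\in\F_q[t]$ are coprime and squarefree, have constant term $1$, and have degrees $h$ and $h-1$. For $p=2$, let $F^2+F=t/f$, where $f$ is irreducible of degree $h$ and $f(0)=1$. Hensel's lemma provides a solution in $\F_q[[t]]$. In both cases the different has degree $2h$, so $g=h-1$.
\end{proof}

The same bounds govern the size of the alphabet of a linear rule without memory.

\begin{corollary}
Let $\bu$ be $p$-automatic. Consider the $r\geq1$ for which $\bu$ is the image, under a linear map $\F_q^r\to\F_q$, of a column of an $\F_q$-linear cellular automaton without memory on $(\F_q^r)^\Z$, with initial row eventually periodic in both directions. The least such $r$ is $\mu(\bu)$.
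\end{corollary}

\begin{proof}
Grouping $d$ consecutive rows, as in \cite[Corollary~3.4]{RY}, turns memory $d$ into dimension $d$. Conversely, a linear rule on $(\F_q^r)^\Z$ is an $r\times r$ matrix over $\F_q[x,x^{-1}]$. By the Cayley--Hamilton theorem the projected rows satisfy a recurrence \eqref{rule} with $d=r$, and they are eventually periodic.
\end{proof}

\begin{corollary}
Every $p$-automatic sequence of degree $D$ and height $h$ is a column of an invertible linear cellular automaton with memory at most $(h+1)D$, with initial rows of finite support.
\end{corollary}

\begin{proof}
In Theorem~\ref{construction}, let $S$ consist of the zeros of $t$ other than $\fp$ and the poles of $t$ and $F$. Then $g+\deg S\leq(h-1)(D-1)+(2D-1+h)=(h+1)D$.
\end{proof}

\begin{corollary}\label{twosided}
A sequence $(u_n)_{n\in\Z}$ over $\F_q$ is a column of a bi-infinite diagram, with rows of finite support, of an invertible linear cellular automaton with memory if and only if $(u_n)_{n\geq0}$ and $(u_{-n-1})_{n\geq0}$ are $p$-automatic.
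\end{corollary}

\begin{proof}
For necessity, apply \cite[Theorem~1.1]{RY} to the rule and to its inverse. For sufficiency, apply the last part of Theorem~\ref{construction} to $\sum_{n\geq0}u_nt^n$ and to $\sum_{n\geq1}u_{-n}t^n$, and reverse time in the second diagram. For each of the two arrays, $\sum_{n\in\Z}R_n(x)t^n$ is annihilated by a polynomial in $t$ over $\F_q[x,x^{-1}]$ whose first and last coefficients are nonzero monomials. The product of the two polynomials has the same property and annihilates the sum of the arrays. Dividing it by its first coefficient gives the required rule.
\end{proof}

Both halves of a bi-infinite fixed point of a $p$-uniform substitution are $p$-automatic, the left half being a fixed point of the reversed substitution. So by Corollary~\ref{twosided} every letter-to-letter projection of such a fixed point is a column of a bi-infinite diagram, as asked in~\cite[Section~3]{RY}.

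The following questions remain open.
\begin{itemize}
\item Is $\mu(\bu)$ computable from an automaton for $\bu$ when $D\geq3$?
\item How large can $\mu(\bu)$ be in terms of the number of states of that automaton?
\item Does $M_q(D,h)/(hD)$ converge as $D$ and $h$ tend to infinity?
\end{itemize}

\section{Examples}\label{examples}

We revisit the three sequences over $\F_2$ treated in~\cite[Section~4]{RY}. Their equations can be found in~\cite[Section~12.1]{AS}.

\begin{example}
For the Thue--Morse sequence, $y=(1+t)F$ satisfies $y^2+y=t/(1+t)$. Hence $D=2$, $g=0$ and $\mu(\bu)=1$. The place $\fp$ is $y=0$ and the other zero of $t$ is $y=1$, so we take $\theta=(y+1)/y$. Relation \eqref{relation} reads
\[
1=(\theta^{-1}+1+\theta)t,
\]
which is elementary rule $150$. Since $F\,dt/t=dy/(y+1)$, the initial row has $R_0(m)=1$ for $m<0$ and $R_0(m)=0$ for $m\geq0$.
\end{example}

\begin{example}
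The Rudin--Shapiro series satisfies $(1+t)^5F^2+(1+t)^4F+t^3=0$. With $y=(1+t)F$ and $s=t/(1+t)$, this is the elliptic curve $y^2+y=s^3$. Hence $\mu(\bu)=2$. The function $\theta=s/y$ has a double pole at $\fp=(0,0)$, and it vanishes at $(0,1)$ and at infinity. It gives the rule
\[
R_n(x)=x^{-1}R_{n-1}(x)+(x^{-1}+1+x)R_{n-2}(x).
\]
Here $F\,dt/t=ds/\theta$, and taking residues gives $R_0(x)=0$ and $R_1(x)=x^{-1}$. So the Rudin--Shapiro sequence is column $0$ of a nearest-neighbor rule with memory $2$ started from a single nonzero cell. No linear rule with memory $1$ produces it from an eventually periodic row.
\end{example}

\begin{example}
The Baum--Sweet series satisfies $F^3+tF+1=0$, so $D=3$ and $h=1$. Theorem~\ref{main} gives $\mu(\bu)\leq2$, compared with memory $27$ in~\cite{RY}.
\end{example}

\section{Sequences that require large memory}\label{large}

In this section we prove Theorem~\ref{sharp}. We construct a series $F$ that agrees with one of its conjugates to order comparable to $hD$, and we show that a function which tells the two apart has Weil height at least a constant times $h$. We then show that a rule with memory $d$ yields such a function of Weil height $O(d/D)$. Summing over subsets of all of $\Omega$, as in Theorem~\ref{lower}, would give Weil height up to $d$. The factor $D$ is gained by showing that a proportion $O(1/D)$ of $\Omega$ is enough.

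Throughout, $D$ is assumed larger than a suitable absolute constant.

\begin{proposition}\label{family}
Let $\delta\in\{1,2\}$, and let $a,\ell$ be positive integers prime to $p$ with $\ell\equiv13\pmod{210}$. Put $D=(5-\delta)\ell+\delta$ and $h=\delta a$. Then there is $F\in\F_p[[t]]$ of degree $D$ and height $h$, with conjugates $y_1=F,y_2,\dots,y_D$ and splitting field $L=k(t,y_1,\dots,y_D)$, such that the following hold.
\begin{enumerate}
\item The group $\overline G=\operatorname{Gal}(L/k(t))$ contains $A_D$.
\item The different of $k(t,F)/k(t)$ has degree $8a\ell$. It has degree at most $8$ above each point, and $t=0$ is not a branch point.
\item At each place of $L$, at most ten of the $y_i$ take any given value.
\item If $\delta=2$, then $y_1$ and $y_2$ are the only conjugates with $v(y_i)>0$, and $v(y_1-y_2)\geq hD/6$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose $\psi\in\F_p(s)$ and distinct monic irreducible $A,B\in\F_p[s]$ of degree $5-\delta$. If $\delta=1$, let $\psi=s$ and take any such $A,B$. If $\delta=2$, let $\psi=s(s-1)/C(s)$ with $C$ a monic irreducible quadratic, and require $A(0)/B(0)=A(1)/B(1)$. This is possible because there are $(p^3-p)/3>p-1$ monic irreducible cubics, so two of them share the value of $A(0)/A(1)$. In both cases $\psi$ has degree $\delta$, and the zeros and poles of $\psi$ and $A/B$ are ten distinct points, all simple.

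Let $Y$ be the smooth projective curve given by $y^\ell=\psi(s)$, and put
\[
T=y\,A(s)/B(s).
\]
The map $s$ on $Y$ has degree $\ell$. It is totally ramified above the zeros and poles of $\psi$ and unramified elsewhere. Hence $y$ has degree $\delta$, while $T$ has $D$ simple zeros and $D$ simple poles. The field $k(T,y)$ contains $\psi$ and $A/B$, whose degrees are coprime. So it contains $s$ and equals $k(Y)$.

The differential $\ell\,dT/T$ is the pullback of
\[
\omega=\frac{d\psi}{\psi}+\ell\,\frac{d(A/B)}{A/B}.
\]
On the $s$-line $\omega$ has ten simple poles, and therefore eight zeros counted with multiplicity. At a point of $Y$ with $T\neq0,\infty$, the map $s$ is unramified, so the different exponent of $T$ is the order of $\omega$ at the corresponding value of $s$. Thus the different of $k(Y)/k(T)$ has degree $8\ell$. Such a point is determined by its values of $s$ and $T$, so each fiber of $T$ contributes at most $8$. In particular each inertia group moves at most $16$ conjugates of $y$.

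We have $D\equiv53$ or $41\pmod{210}$. A nontrivial block of imprimitivity for the Galois group of $y$ over $k(T)$ would therefore have at least $11$ elements, and a permutation moving a block would move at least $22$ points. Then all inertia groups would fix all blocks, which is impossible since they generate a transitive group. So the group is primitive, and it contains $A_D$ by Theorem~\ref{groups}(1).

Now set $T=t^a$. The Galois extension $k(t)/k(T)$ is totally ramified at $0$ and $\infty$, where the splitting field of $y$ is unramified, and it is unramified elsewhere. So the Galois group is unchanged, and each branch point is replaced by $a$ branch points with the same local extensions. This proves (1) and (2). The conjugates $y_i$ are the expansions of $y$ in powers of $T=t^a$ at the zeros of $T$. Let $y_1$ be the expansion at the point above $s=0$, which is defined over $\F_p$. It has degree $D$ and height $\delta a$.

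Fix a place of $L$. Through the embeddings $y\mapsto y_i$ it determines the points of one fiber of $T$, each as many times as its ramification index. At most two of these points share a value of $y$, and their ramification indices add up to at most $8+2$. This proves (3).

Finally let $\delta=2$. The zeros of $y$ are the points above $s=0$ and $s=1$; let $y_2$ be the expansion at the latter. At both points $A/B=\gamma+O(y^\ell)$ with the same $\gamma\neq0$, and so $y=T/\gamma+O(T^{\ell+1})$. Hence $v(y_1-y_2)\geq a(\ell+1)\geq hD/6$.
\end{proof}

We keep this notation and let $G$ act on indices by $\sigma y_i=y_{\sigma(i)}$. Put
\[
J'=\{3,4,\dots,33\},\qquad J=J'\cup\{1\},\qquad K'=k(t,y_j:j\in J').
\]
Then $|J|=32$, and $K'(y_1)$ has degree $D'=D-31$ over $K'$. For $z\in K'(y_1)$ and $i\notin J'$, let $z_i$ be the image of $z$ under the $K'$-embedding $y_1\mapsto y_i$.

\begin{definition}
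Let $\delta=2$. A place $w$ of $L$ above $t=0$ is \emph{good} if the two conjugates $y_i,y_j$ that vanish at $w$ have $i,j\notin J'$. We say that $z\in K'(y_1)$ \emph{separates} if $z_i(w)\neq z_j(w)$ for these $i,j$ at every good place $w$.
\end{definition}

\begin{proposition}\label{rigid}
If $\delta=2$ and $z$ separates, then $\hgt(z)\geq h/200$.
\end{proposition}

\begin{proof}
Suppose that $\hgt(z)<h/200$, and put $r=\lfloor D/40\rfloor$. We show that ramification forces $z$ to be a rational function of $y_1$ of degree at most $r$, and that no such function of small Weil height separates. All indices $i,j$ lie outside $J'$, and $w$ runs over the places of $L$.

\emph{Step 1: ramification.} Given $w$, each embedding $y_1\mapsto y_i$ induces a place of $K'(y_1)$. Group the indices into classes according to this place, and choose a uniformizer $\pi$ for each class. The completed local ring of the place is generated by $\pi$ over that of $K'$, and the different is generated by the derivative at $\pi$ of the local minimal polynomial of $\pi$ \cite[Chapter~III, \S6]{Serre}.

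For $i\neq j$, put $\kappa_w(i,j)=\nu_w(\pi_i-\pi_j)$ if $i,j$ are in the same class, and $\kappa_w(i,j)=0$ otherwise. This does not depend on the choice of $\pi$. The group $\operatorname{Gal}(L/K')$ is doubly transitive on the indices, so $\kappa=\sum_w\kappa_w(i,j)$ does not depend on $i,j$. Summing over $j\neq i$ and over $w$ gives
\[
(D'-1)\kappa=\frac{\deg\mathfrak d}{D'\,[K':k(t)]},
\]
where $\mathfrak d$ is the different of $K'(y_1)/K'$.

Let $t_0$ be a branch point of $k(t,F)$. The unramified places of $K'$ above $t_0$ correspond to the $31$-tuples of distinct conjugates fixed by an inertia group. That group moves at most $16$ conjugates, so there are at least $(1-31\cdot16/D)[K':k(t)]$ such places. At each of them, $K'$ has the same completion as $k(t)$. The minimal polynomials of $y_1$ over the two fields differ only by linear factors over this completion. So $\mathfrak d$ has the same degree above this place as the different of $k(t,F)$ has above $t_0$. Therefore
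\[
\deg\mathfrak d\geq(1-496/D)\,8a\ell\,[K':k(t)].
\]
Since $8a\ell=\frac43h(D-2)$ and $D$ is large, we obtain
\begin{equation}\label{kappa}
\kappa\geq\frac{5h}{4D}.
\end{equation}

\emph{Step 2: a determinant.} Consider the matrix with rows
\[
(1,y_i,\dots,y_i^r,\ z_i,z_iy_i,\dots,z_iy_i^r).
\]
Suppose that the minor $\Theta$ on some set $S$ of $2r+2$ rows is nonzero. Fix $w$, and divide each row by an entry of least valuation, using the same column for all rows in a class. The rows of a class then become the values, at the $\pi_i$, of a single vector of polynomials with integral coefficients. As a polynomial in the $\pi_i$, the determinant vanishes when two variables of one class are equal, so it is divisible by the product of their differences. Thus
\[
\nu_w(\Theta)\geq\sum_{i\in S}\bigl(r\,\nu_w(1,y_i)+\nu_w(1,z_i)\bigr)+\sum_{\{i,j\}\subseteq S}\kappa_w(i,j).
\]
Summing over $w$ gives $(2r+2)(rh/D+\hgt(z))\geq\binom{2r+2}2\kappa$. By \eqref{kappa}, $\hgt(z)\geq rh/(4D)\geq h/200$, contrary to assumption.

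So all these minors vanish. Since $K'(y_1)/K'$ is separable, the elements $y_1^n$ and $zy_1^n$ with $0\leq n\leq r$ are then linearly dependent over $K'$. As $r<D'$, we can write $z=U(y_1)/V(y_1)$ with coprime $U,V\in K'[X]$ and $\beta=\max(\deg U,\deg V)\leq r$. We have $\beta\geq1$ because $z$ separates.

\emph{Step 3: a resultant.} Let $\alpha$ be the Weil height of the joint coefficient vector $(U,V)$. Let $\operatorname{Res}\neq0$ be the resultant of $U$ and $V$, regarded as binary forms of degree $\beta$. Define
\begin{align*}
\rho_w&=\nu_w(\operatorname{Res})-2\beta\,\nu_w(U,V),\\
\lambda_w(i)&=\nu_w\bigl(U(y_i),V(y_i)\bigr)-\nu_w(U,V)-\beta\,\nu_w(1,y_i).
\end{align*}
These numbers are nonnegative, and
\begin{equation}\label{sums}
\sum_w\rho_w=2\beta\alpha,\qquad \hgt(z)=\alpha+\frac{\beta h}D-\sum_w\lambda_w(i).
\end{equation}
We claim that if the values $y_i(w)$ for $i\in S$ are distinct, then
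\begin{equation}\label{local}
\sum_{i\in S}\lambda_w(i)\leq\rho_w.
\end{equation}
Let $\mathcal O$ be the valuation ring of $w$. Scale $(U,V)$, and homogeneous coordinates of each $y_i$, to have valuation $0$. We may discard the indices with $\lambda_w(i)=0$. The remaining values $y_i(w)$ are common zeros of the reductions of $U$ and $V$, so $|S|\leq\beta$. By interpolation over $k$ and Nakayama's lemma, evaluation at these points maps the forms of degree $2\beta-1$ over $\mathcal O$ onto $\mathcal O^S$. Hence the cokernel of the Sylvester map $(U',V')\mapsto U'U+V'V$, on pairs of forms of degree $\beta-1$, maps onto $\bigoplus_{i\in S}\mathcal O/(U(y_i),V(y_i))$. Comparing lengths proves \eqref{local}.

By Proposition~\ref{family}(3), the indices can be split into ten such sets $S$, so $\sum_i\lambda_w(i)\leq10\rho_w$. Summing \eqref{sums} over $i$ gives
\[
D'\hgt(z)\geq(D'-20\beta)\alpha\geq(D'-D/2)\alpha\geq D'\alpha/3.
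\]

Finally let $w$ be good, with $y_i$ and $y_j$ vanishing at $w$, and scale $(U,V)$ as before. The element $U(y_i)V(y_j)-U(y_j)V(y_i)$ is divisible by $y_i-y_j$. Its valuation is exactly $\lambda_w(i)+\lambda_w(j)$, because $z_i(w)\neq z_j(w)$. By \eqref{local} and Proposition~\ref{family}(4),
\[
2\rho_w\geq\lambda_w(i)+\lambda_w(j)\geq\frac{hD}6\,\nu_w(t).
\]
The numbers $\nu_w(t)$ for $w$ above $t=0$ are equal and have sum $1$, and a proportion at least $1-62/D\geq1/2$ of these places is good. So $2\beta\alpha\geq hD/24$. Since $\beta\leq D/40$, we get $\alpha\geq5h/6$ and $\hgt(z)\geq5h/18$, a contradiction.
\end{proof}

Next we need a way to discard part of $\Omega$. Averaging over a subgroup is not available in characteristic $p$, and the following lemma replaces it. We write $k[O]$ for the permutation module on a set $O$.

\begin{lemma}\label{module}
Let a group $\Gamma$ act on a finite set $O$, and let $N$ be a normal subgroup that is transitive on $O$. Suppose that $\tau\in\Gamma$ moves fewer than half of the points of $O$. If $N$ acts trivially on a composition factor $W$ of the $\Gamma$-module $k[O]$, then so does $\tau$.
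\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is finite. Let $M$ be a nonzero matrix indexed by $O$, let $\tau_1$ be a conjugate of $\tau$, and let $\tau_1'$ be the conjugate of $\tau_1$ by a uniformly random element of $N$. A nonzero entry of $M$ in row $\xi$ contributes to two entries of $(\tau_1'-1)M$ if $\tau_1'$ moves $\xi$, and to none otherwise. By transitivity, $\xi$ is moved with probability less than $1/2$. So for some choice of $\tau_1'$, the matrix $(\tau_1'-1)M$ has fewer nonzero entries than $M$.

Let $n=|O|$ and let $\tau_1,\dots,\tau_n$ be any conjugates of $\tau$. Starting from the identity matrix, we find $N$-conjugates $\tau_i'$ of the $\tau_i$ such that $(\tau_n'-1)\cdots(\tau_1'-1)=0$ on $k[O]$. Since $N$ acts trivially on $W$, it follows that $(\tau_n-1)\cdots(\tau_1-1)=0$ on $W$. Take a longest product of this kind, possibly empty, that is nonzero on $W$. Its image is fixed by all conjugates of $\tau$. The vectors with this property form a submodule, which must be all of $W$.
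\end{proof}

Now let $d$ be the minimal memory over $\F_q$ of the coefficient sequence of $F$, and take $\Omega$, $I$ and $\varphi$ from Proposition~\ref{roots}. Let $N$ be the kernel of $G\to\overline G$, and let $b$ be the number of branch points of $k(t,F)$. By Proposition~\ref{family}(2), $b\geq a\ell\geq hD/7$. In the next two lemmas we assume that
\begin{equation}\label{small}
d\leq hD/280,\qquad\text{so that}\qquad d\leq b/40.
\end{equation}
The first says that each $N$-orbit in $\Omega$ involves only boundedly many of the $y_i$.

\begin{lemma}\label{support}
To each $N$-orbit $O\subseteq\Omega$ one can assign a set $\Delta(O)$ of at most $48$ indices such that
\begin{enumerate}
\item $\Delta(\sigma O)=\sigma\Delta(O)$ for all $\sigma\in G$, and
\item $\sigma O=O$ whenever $\sigma$ induces an even permutation fixing $\Delta(O)$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
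The group $\overline G$ permutes the $N$-orbits. If $A_D$ fixes $O$, put $\Delta(O)=\emptyset$. Otherwise let $n$ be the number of translates of $O$. The polynomial $\prod_{\xi\in O}(X-\xi)$ lies in $L[X]$ and has a coefficient $z$ that is not fixed by $A_D$. We have $\hgt(z)\leq H(O)\leq d/n$.

Let $\Pi$ be the set of elements of $\overline G$ that move at most $16$ indices. It has at most $D^{16}$ elements, is closed under conjugation, and contains every inertia group. The inertia groups above any one branch point generate a nontrivial normal subgroup of $\overline G$, which contains $A_D$. So one of them has an element that moves $z$. By the pigeonhole principle, some $\tau\in\Pi$ with $\tau z\neq z$ fixes a place of $L$ above each of at least $b/D^{16}$ branch points.

The centralizer of $\tau$ has order at least $|\overline G|/D^{16}$ and permutes the places fixed by $\tau$, with stabilizers of order at most $D^{16}$. Hence $\tau$ fixes at least $b|\overline G|/D^{48}$ places, and $z$ and $\tau z$ take the same value at each of them. Two distinct functions of degree $|\overline G|\hgt(z)$ agree at no more than $2|\overline G|\hgt(z)$ places. Therefore
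\[
n\leq\frac{2dD^{48}}b\leq D^{48}<\binom D{49}.
\]
Apply Theorem~\ref{groups}(2) to the stabilizer of $O$ in $A_D$ to obtain $\Delta(O)$ satisfying (2). Its complement is the only orbit of this stabilizer with more than $D/2$ points, which gives (1).
\end{proof}

The $N$-orbits within one $G$-orbit all have the same size and the same value of $H$. By Lemma~\ref{support}(1), a given index belongs to $\Delta(O)$ for a proportion at most $48/D$ of them. Let $\Omega_J$ be the union of the $N$-orbits $O$ with $\Delta(O)\cap J\neq\emptyset$. Then
\begin{equation}\label{gain}
H(\Omega_J)\leq32\cdot48\,\frac dD.
\end{equation}

\begin{lemma}\label{locality}
If $\sigma,\sigma'\in G$ satisfy $\sigma I\cap\Omega_J=\sigma'I\cap\Omega_J$ and $\sigma(1)=1$, then $\sigma'(1)=1$.
\end{lemma}

\begin{proof}
Let $\Alt(J)$ be the group of even permutations supported on $J$, and let $\Gamma$ be its preimage in $G$. Let $O$ be an $N$-orbit outside $\Omega_J$. It is $\Gamma$-stable by Lemma~\ref{support}(2). We first find $\tau\in\Gamma\setminus N$ that moves fewer than half of the points of $O$.

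Let $\xi\in O$, let $\Omega'$ be its $G$-orbit, and let $n=|\Omega'|$. We have $[k(t,\xi):k(\xi)]=H(\Omega')\leq d$. By Theorem~\ref{riemann}(2) and the Hurwitz formula, the different of $k(t,\xi)/k(t)$ has degree at most $2dn$. So above one of the $b$ branch points of $k(t,F)$ it has degree at most $n/20$. An inertia group in $G$ above this point contains an element outside $N$. That element moves at most $16$ indices and at most $n/10$ points of $\Omega'$. Multiply it by a conjugate that moves a disjoint set of indices. The product $\tau$ induces a nontrivial even permutation of at most $32$ indices, and it moves at most $n/5$ points of $\Omega'$.

Among the $N$-orbits $O'\subseteq\Omega'$, a proportion at most $2/5$ have half or more of their points moved by $\tau$. For a proportion at most $32\cdot48/D$, the set $\Delta(O')$ contains an index moved by $\tau$. So some $O'$ has neither property, and after conjugating $\tau$ we may assume that $O'=O$. Now conjugate by an element inducing an even permutation that fixes $\Delta(O)$ pointwise and carries the indices moved by $\tau$ into $J$. This element preserves $O$, so we obtain the required $\tau$.

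The group $\Gamma/N=\Alt(J)$ is simple. By Lemma~\ref{module}, it follows that $\Gamma$ acts trivially on every composition factor of $k[\Omega\setminus\Omega_J]$ on which $N$ acts trivially.

Put $j=\sigma'(1)$. By Proposition~\ref{roots}(3),
\[
y_1-y_j=\sigma F-\sigma'F=\sum_{\xi\in\sigma I}\varphi(\xi)-\sum_{\xi\in\sigma'I}\varphi(\xi).
\]
The terms with $\xi\in\Omega_J$ cancel. So the $k$-span $W$ of the $\Gamma$-conjugates of $y_1-y_j$ lies in the image of $k[\Omega\setminus\Omega_J]$ under the linear extension of $\varphi$. Since $N$ acts trivially on $W$, all composition factors of $W$ are trivial. Thus $\Alt(J)$ acts on $W$ through a solvable group, and hence trivially. If $j\neq1$, then $y_1-y_j$ is moved by a $3$-cycle in $\Alt(J)$ that moves $1$ and fixes $j$. Therefore $j=1$.
\end{proof}

\begin{theorem}\label{extremal}
If $\delta=2$, or if $\delta=a=1$, then $d\geq10^{-6}hD$.
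\end{theorem}

\begin{proof}
We may assume \eqref{small}.

Suppose first that $\delta=a=1$, so that $h=1$. By Lemma~\ref{locality}, $\Omega_J$ is nonempty. Let $\xi\in\Omega_J$. By Lemma~\ref{support}(1), its $G$-orbit contains at least $D$ distinct $N$-orbits. The inertia groups above $t=0$ lie in $N$, so $k(t,\xi)$ has at least $D$ places above $t=0$. Each is a zero or a pole of $\xi$ by Proposition~\ref{roots}(2), and $\xi$ has degree at most $d$ on this field. Hence $d\geq D/2$.

Now suppose that $\delta=2$. The pointwise stabilizer $G_J$ of $J$ in $G$ preserves $\Omega_J$. Since $k$ is infinite, we can assign constants $\gamma(S)\in k$ to the subsets $S\subseteq\Omega_J$ so that two subsets receive the same constant exactly when they lie in the same $G_J$-orbit. Define
\[
z=\frac{\sum_{S\subseteq\Omega_J}\gamma(S)\prod_{\xi\in S}\xi^{-1}}{\sum_{S\subseteq\Omega_J}\prod_{\xi\in S}\xi^{-1}}.
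\]
The denominator is $\prod_{\xi\in\Omega_J}(1+\xi^{-1})\neq0$. The element $z$ is separable and fixed by $G_J$, so $z\in K'(y_1)$. By \eqref{gauss}, $\hgt(z)\leq H(\Omega_J)$.

Let $\sigma\in G$. Among the products $\prod_{\xi\in S}(\sigma^{-1}\xi)^{-1}$, the one with $S=\sigma I\cap\Omega_J$ has strictly least valuation $v$. Hence
\begin{equation}\label{value}
(\sigma^{-1}z)(v)=\gamma(\sigma I\cap\Omega_J).
\end{equation}

We claim that $z$ separates. Let $w$ be a good place, and choose $\sigma\in G$ such that $f(w)=(\sigma^{-1}f)(v)$ for all $f\in L$. The conjugates vanishing at $w$ have indices $i=\sigma(1)$ and $j=\sigma(2)$. Choose $\tau,\tau'\in G$ fixing $J'$ pointwise with $\tau(i)=\tau'(j)=1$. Then $z_i=\tau^{-1}z$ and $z_j=\tau'^{-1}z$. If $z_i(w)=z_j(w)$, then by \eqref{value} there is $\eta\in G_J$ such that
\[
\tau\sigma I\cap\Omega_J=\eta\tau'\sigma I\cap\Omega_J.
\]
But $\tau\sigma(1)=1$, whereas $\eta\tau'\sigma(1)=\eta\tau'(i)\neq1$. This contradicts Lemma~\ref{locality} and proves the claim.

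Proposition~\ref{rigid} and \eqref{gain} now give $h/200\leq1536\,d/D$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Here $D\geq2$ and $h\geq1$ are arbitrary. The upper bound follows from Theorem~\ref{main}. Corollary~\ref{hierarchy} gives $M_q(D,h)\geq M_q(2,h)=h$, which proves the lower bound when $D$ is below any fixed absolute constant.

Let $D$ be large. If $h=1$, take $\delta=a=1$. If $h\geq2$, take $\delta=2$ and let $a$ be the largest integer prime to $p$ with $2a\leq h$; then $2a\geq h/3$. Of any two consecutive integers congruent to $13$ modulo $210$, at least one is prime to $p$. So we can choose an admissible $\ell$ with $D/2\leq(5-\delta)\ell+\delta\leq D$. Proposition~\ref{family} and Theorem~\ref{extremal} give $M_q(D,h)\geq10^{-6}hD/6$.
\end{proof}

We finish by showing that $M_q(D,h)<h(D-1)$ when $h(D-2)>D+1$. By Theorem~\ref{main}, a sequence attaining $h(D-1)$ would have degree $D$, height $h$ and genus $(h-1)(D-1)$. Its minimal polynomial $P(t,y)$ would then define a smooth curve in $\mathbb P^1\times\mathbb P^1$. Differentiating $P(t,F)=0$ shows that in this case $\frac{\partial P}{\partial y}(0,u_0)\neq0$. The polynomial $P(t,u_0+u_1t+tx)/t$ has degree at most $h+D-1$ in $t$, and at $t=0$ it is a nonzero constant times $x$. The proof of \cite[Theorem~3.3]{RY} applies to this polynomial and gives memory at most $h+D+1<h(D-1)$, a contradiction.

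\end{document}
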